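\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Strong conciseness of Engel words]{A short proof of strong conciseness of Engel words in finitely generated profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the $n$-Engel word has fewer than $2^{\aleph_0}$ values in a profinite group $G$. Khukhro and Shumyatsky proved that $G$ is then finite-by-(locally nilpotent), and that the verbal subgroup is finite if $G$ is finitely generated. We give a short proof of both statements. Its only ingredient beyond classical group theory is the case in which the word has just one value, namely Wilson's theorem on residually finite $n$-Engel groups.
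\end{abstract}
\maketitle

\section{Introduction}

A word $w$ is \emph{strongly concise} in a class of profinite groups if the closed verbal subgroup $w(G)$ is finite for each group $G$ of the class in which $w$ has fewer than $2^{\aleph_0}$ values. Detomi, Klopsch, and Shumyatsky \cite{dks} conjectured that every word has this property in the class of all profinite groups. They confirmed the conjecture for multilinear commutators, and for arbitrary words in nilpotent groups; Detomi \cite{det} extended the latter result to virtually nilpotent groups. This paper concerns the Engel words, defined by $[x,{}_1y]=[x,y]=x^{-1}x^y$ and $[x,{}_{k+1}y]=[[x,{}_ky],y]$. We give a new proof of the main theorem of Khukhro and Shumyatsky \cite{ks}.

\begin{theorem}\label{t-main}
Let $n\geq 1$. If the word $w=[x,{}_ny]$ has fewer than $2^{\aleph_0}$ values in a finitely generated profinite group $G$, then $w(G)$ is finite.
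\end{theorem}

We do not settle whether finite generation can be omitted here. The same argument does, however, give the structure theorem of \cite{ks}, which has no such restriction.

\begin{theorem}\label{t-str}
Let $n\geq 1$. If the word $[x,{}_ny]$ has fewer than $2^{\aleph_0}$ values in a profinite group $G$, then $G/L$ is locally nilpotent for some finite normal subgroup $L$.
\end{theorem}

The proof in \cite{ks} treats pro-$p$, prosoluble, and general profinite groups in turn. It uses Lie algebras with polynomial identities, $p$-adic analytic groups, coprime actions, a Hall--Higman type theorem, and bounds for nonsoluble length that depend on the classification of finite simple groups. It also quotes the theorem on compact groups with countable Engel sinks \cite{ks-count} and the nilpotent case from \cite{dks}. None of these appears in the argument below. The one deep result that we quote is Wilson's theorem on residually finite $n$-Engel groups (Theorem~\ref{t-wil}), which rests on Zelmanov's work on the restricted Burnside problem. It amounts to the case of Theorem~\ref{t-str} in which the word is a law, so every proof of Theorem~\ref{t-str} has to use it or reprove it.

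The main step is Lemma~\ref{l-key}. We restrict the first variable of $w$ to $w(G)$, where the elements with open centralizer are dense. This allows us to move a coset on which $w$ is constant to the identity element. It follows that, modulo a finite normal subgroup, $G$ is generated by $3n$-Engel elements, and Baer's theorem makes that quotient pronilpotent at once. For finitely generated pronilpotent groups we use the fact that $G/[w(G),G]$ is $(n+1)$-Engel.

Several ideas are taken from earlier work. Lemmas~\ref{l-const} and~\ref{l-fc} come from \cite[Section~2]{dks}, and the use of $w(G)/[w(G),G]$ to generate $w(G)$ by finitely many values comes from \cite[Section~4]{dks}. Lemma~\ref{l-fin} adapts an argument of Detomi, Morigi, and Shumyatsky \cite{dms}. Lemma~\ref{l-nil} is a special case of \cite[Theorem~1.2]{dks}; its proof here is a Zariski density argument of the kind used by de las Heras and Zozaya \cite{hz}. Baer's theorem was applied to elements acting as Engel elements on open subgroups in \cite{ks-almost}. The nearest precedent for Lemma~\ref{l-key} that we know is Shumyatsky's theorem \cite{shu} that $w(w(G))$ is finite whenever a word $w$ has fewer than $2^{\aleph_0}$ values in $G$. These results are not assumed: we prove everything that we need from them.

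\section{Preliminaries}

Fix $n\geq 1$ and put $w=w(x,y)=[x,{}_ny]$. A \emph{value} always means a value of $w$. We say that a profinite group has \emph{few values} if it has fewer than $2^{\aleph_0}$ of them. Subgroups of profinite groups are closed and generation is topological, unless we say ``abstract''. Finite quotients are quotients by open normal subgroups. The property of having few values passes to subgroups and quotients, and $w(G/N)=w(G)N/N$ for a normal subgroup $N$.

An element $g$ of a group $G$ is \emph{$m$-Engel} if $[x,{}_mg]=1$ for all $x\in G$. The group is $m$-Engel if all its elements are. We use the following three textbook facts about abstract groups.

\begin{itemize}
\item \emph{Baer's theorem} \cite[Satz~III.6.15]{hup}. A finite group generated by $m$-Engel elements is nilpotent.
\item \emph{Schur's theorem} \cite[10.1.4]{rob}. If the centre of a group has finite index, then the derived subgroup is finite.
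\item The elements of finite order in a finitely generated nilpotent group $\Gamma$ form a finite normal subgroup $T$, and $\Gamma/T$ embeds in a group $\mathrm{UT}_d(\mathbb Z)$ of unitriangular integer matrices \cite[Chapters~1 and~5]{seg}.
\end{itemize}

Wilson proved that a finitely generated residually finite $m$-Engel group is nilpotent. Applied to a dense finitely generated abstract subgroup, this gives the following statement, which is also contained in \cite[Theorem~5]{wz}.

\begin{theorem}[{Wilson \cite[Theorem~2]{wil}}]\label{t-wil}
For every $m$, a finitely generated $m$-Engel profinite group is nilpotent.
\end{theorem}

The cardinality hypothesis is used only through the next lemma.

\begin{lemma}\label{l-const}
Let $f$ be a continuous map from a non-empty profinite space $S$ to a profinite group. If $|f(S)|<2^{\aleph_0}$, then $f$ is constant on some non-empty open subset of $S$.
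\end{lemma}

\begin{proof}
Suppose not. Then $f$ takes two different values on each non-empty clopen set $A\subseteq S$. Separating them by a coset of an open subgroup, we split $A$ into two non-empty clopen sets with disjoint images. Starting from $S$ and repeating, we obtain an infinite binary tree of clopen sets. By compactness each of its $2^{\aleph_0}$ branches has non-empty intersection. Points belonging to different branches have different images, a contradiction.
\end{proof}

\begin{lemma}\label{l-fc}
Let $G$ be a profinite group with few values, and let $N$ be the normal closure of finitely many values. Then $C_G(N)$ is open.
\end{lemma}

\begin{proof}
Let $s$ be a value. Its conjugates are values, so by Lemma~\ref{l-const} the map $x\mapsto s^x$ is constant on a coset $Uh$ of an open normal subgroup $U$. Thus $s^{uh}=s^h$ for all $u\in U$, that is, $U$ centralizes $s$. Being normal, $U$ centralizes the normal closure of $s$. It remains to intersect finitely many such subgroups $U$.
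\end{proof}

\begin{lemma}\label{l-fin}
Let $G$ and $N$ be as in Lemma~\ref{l-fc}. Then $G$ has a finite normal subgroup $L$ such that $[x,{}_ng]\in L$ for all $x\in N$ and $g\in G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-fc} and Schur's theorem, the abstract derived subgroup of $N$ is finite, and hence closed. After factoring it out we may assume that $N$ is abelian. Then for each $g\in G$ the map
$$
\theta_g\colon N\to N,\qquad x\mapsto [x,{}_ng],
$$
is a continuous endomorphism. It is constant on a non-empty open set by Lemma~\ref{l-const}, so its kernel is open and its image is finite. The map $\theta_g$ depends only on $g$ modulo $C_G(N)$, so there are only finitely many subgroups $\theta_g(N)$. They are permuted by conjugation, and we take $L$ to be their product.
\end{proof}

\section{Pronilpotent groups}

We begin with nilpotent groups, where word maps are polynomial.

\begin{lemma}\label{l-nil}
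If $G$ is a finitely generated nilpotent profinite group with few values, then $w(G)$ is finite.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a dense finitely generated abstract subgroup of $G$, and let $\rho\colon\Gamma\to \mathrm{UT}_d(\mathbb Z)$ be a homomorphism with finite kernel $T$. By Lemma~\ref{l-const}, $w$ is constant on $aU\times bU$ for some open normal subgroup $U$ and some $a,b\in G$. By density we may take $a,b\in\Gamma$.

Given $x,y\in\Gamma$, put $p=a^{-1}x$ and $q=b^{-1}y$, and consider
$$
f(t)=\rho\bigl(w(ap^t,bq^t)\bigr),\qquad t\in\mathbb Z.
$$
For $A\in \mathrm{UT}_d(\mathbb Z)$ and $t\in\mathbb Z$ we have $A^t=\sum_{j<d}\binom tj(A-1)^j$, so the entries of $f(t)$ are polynomials in $t$. Moreover, $f(t)=f(0)$ whenever $|G:U|$ divides $t$. Therefore $f$ is constant, and
$$
\rho(w(x,y))=f(1)=f(0)=\rho(w(a,b)).
$$
The choice $x=y=1$ shows that $\rho(w(a,b))=1$. Hence $w(x,y)\in T$ for all $x,y\in\Gamma$. Since $T$ is finite and $\Gamma$ is dense, it follows that $w(G)\leq T$.
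\end{proof}

\begin{proposition}\label{p-pron}
If $G$ is a finitely generated pronilpotent group with few values, then $G$ is nilpotent and $w(G)$ is finite.
\end{proposition}

\begin{proof}
Put $K=w(G)$. The group $G/[K,G]$ is $(n+1)$-Engel, so it is nilpotent by Theorem~\ref{t-wil}. By Lemma~\ref{l-nil} its verbal subgroup $K/[K,G]$ is finite. Hence $K=N[K,G]$, where $N$ is the normal closure of finitely many values. In any finite quotient $\bar G$ of $G/N$ the image of $K$ satisfies $\bar K=[\bar K,\bar G]$, and so $\bar K=1$ because $\bar G$ is nilpotent. Thus $K=N$.

Let $L$ be the finite normal subgroup given by Lemma~\ref{l-fin}. For all $x,g\in G$ we have $[x,{}_ng]\in N$, and therefore $[x,{}_{2n}g]\in L$. So $G/L$ is nilpotent by Theorem~\ref{t-wil}. Choose an open normal subgroup $V$ with $V\cap L=1$. Then $G$ embeds in the nilpotent group $G/V\times G/L$. Hence $G$ is nilpotent, and $w(G)$ is finite by Lemma~\ref{l-nil}.
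\end{proof}

\section{Profinite groups}

It remains to reduce the general case to the pronilpotent one. This reduction requires neither finite generation nor Theorem~\ref{t-wil}.

\begin{lemma}\label{l-key}
Let $G$ be a profinite group with few values, and put $K=w(G)$. There are an open normal subgroup $U$ and a generating set $X$ of $G$ such that
\begin{equation}\label{e-key}
[u,{}_ng]=1\qquad\text{for all }u\in K\cap U\text{ and }g\in X.
\end{equation}
\end{lemma}

\begin{proof}
Call a subset $X\subseteq G$ \emph{good} if \eqref{e-key} holds for some open normal subgroup $U$. A finite union of good sets is good, since we can intersect the corresponding subgroups. We claim that every non-empty closed set $Y\subseteq G$ has a non-empty relatively open subset that is good.

Apply Lemma~\ref{l-const} to the map $w\colon K\times Y\to G$. It is constant on a set $b(K\cap U)\times Y_0$, where $b\in K$, the subgroup $U$ is open and normal in $G$, and $Y_0$ is non-empty and open in $Y$. The abstract subgroup generated by the values is dense in $K$, so we may choose $b$ in that subgroup. Then $b$ lies in the normal closure $B$ of finitely many values. By Lemma~\ref{l-fc} we can shrink $U$ so that it centralizes $B$. For $a\in B$, $u\in U$, and $g\in G$ we now have
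$$
[au,g]=u^{-1}[a,g]u^g=[a,g][u,g],
$$
where again $[a,g]\in B$ and $[u,g]\in U$. Applying this identity $n$ times, we obtain for $u\in K\cap U$ and $g\in Y_0$
$$
[b,{}_ng]=[bu,{}_ng]=[b,{}_ng]\,[u,{}_ng].
$$
Hence $[u,{}_ng]=1$, so $Y_0$ is good, as claimed.

The claim for $Y=G$ gives a good coset $hV$ of an open normal subgroup $V$. The claim for $Y=\{g\}$ shows that every one-element set is good. So the union $X$ of $hV$ and a transversal of $V$ in $G$ is good. This set generates $G$, because $\langle hV\rangle$ contains $V$.
\end{proof}

\begin{proposition}\label{p-red}
A profinite group $G$ with few values has a finite normal subgroup $L$ such that $G/L$ is pronilpotent.
\end{proposition}

\begin{proof}
Let $K$, $U$, and $X$ be as in Lemma~\ref{l-key}. The finite group $K/(K\cap U)$ is generated by images of values. Hence $K=N(K\cap U)$, where $N$ is the normal closure of finitely many values. Let $L$ be the finite normal subgroup given for $N$ by Lemma~\ref{l-fin}.

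Take $x\in G$ and $g\in X$. The element $[x,{}_ng]$ lies in $K$, so it is congruent modulo $N$ to some $u\in K\cap U$. Then $[x,{}_{2n}g]$ is congruent modulo $N$ to $[u,{}_ng]=1$. Thus $[x,{}_{2n}g]\in N$, whence $[x,{}_{3n}g]\in L$. Every finite quotient of $G/L$ is therefore generated by $3n$-Engel elements, and is nilpotent by Baer's theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t-main} and~\ref{t-str}]
By Proposition~\ref{p-red} there is a finite normal subgroup $L$ such that $G/L$ is pronilpotent. Every finitely generated subgroup of $G/L$ is nilpotent by Proposition~\ref{p-pron}, which proves Theorem~\ref{t-str}. If $G$ is finitely generated, then the same proposition shows that $w(G)L/L$ is finite. Hence $w(G)$ is finite, which proves Theorem~\ref{t-main}.
\end{proof}

\end{document}
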